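\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Three diagonals determine an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

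\begin{abstract}
We prove that a separable II$_1$ factor with property $\Gamma$ has three MASAs such that every operator is determined by its three diagonals, and that every separable unital $\Z$-stable C*-algebra is the norm-closed linear span of three abelian subalgebras. In both results the number three is optimal. For the free group factor $L(\bF_\infty)$, no finite number of abelian subalgebras has dense span.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The classical theorems of Schur \cite{S1923}, Horn \cite{H1954} and Thompson \cite{T1977} describe what the diagonal of a matrix reveals about its eigenvalues and singular values. Arveson and Kadison \cite{AK2006} proposed studying this question in a II$_1$ factor $\M$, where the diagonal of $T \in \M$ is its conditional expectation $E_\A(T)$ onto a MASA $\A$. The self-adjoint case was treated by Ravichandran \cite{R2012}. Building on his work, Kennedy and Skoufranis \cite{KS2017} obtained the following result, in which $\prec_w$ denotes submajorization of singular value functions and $\N(T)$ is the norm closure of $\{UTV \mid U,V \in \U(\M)\}$.

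\begin{thm}[Kennedy-Skoufranis] \label{thm:ks}
For a MASA $\A$ in a II$_1$ factor $\M$ and any $T \in \M$,
\[
E_\A(\N(T)) = \{ A \in \A \mid A \prec_w T \}.
\]
\end{thm}

Thus a single diagonal constrains an operator very little. Expectations onto other subalgebras of uniform infinite index are similarly flexible, as is shown by Popa's asymptotic orthogonalization theorem \cite{P2019} and by the recent carpenter theorem of Bisch and C\'aceres \cite{BC2026}.

This paper asks what can be learned from several diagonals. In $M_n(\bC)$, the span of $m$ MASAs has dimension at most $1+m(n-1)$, so it takes at least $n+1$ diagonals to determine a matrix. Letting $n$ tend to infinity, one expects that finitely many diagonals in a II$_1$ factor say hardly more than one does, and that Theorem \ref{thm:ks} extends to them.

Our first main result shows that this expectation fails as badly as possible. We call a II$_1$ factor separable if its predual is.

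\begin{thm} \label{thm:gamma}
Let $\M$ be a separable II$_1$ factor with property $\Gamma$ and let $\epsilon > 0$. There are a MASA $\A$ in $\M$ and unitaries $U,V \in \M$ with $\|U-1\|, \|V-1\| < \epsilon$ such that the linear subspace
\[
\A + U\A U^* + V\A V^*
\]
is dense in $L^2(\M)$. In particular, every $T \in \M$ is determined by the three diagonals $E_\A(T)$, $E_\A(U^*TU)$ and $E_\A(V^*TV)$.
\end{thm}

Our second main result gives density in the operator norm. Recall that a C*-algebra $\B$ is $\Z$-stable if $\B \cong \B \otimes \Z$, where $\Z$ is the Jiang-Su algebra. Examples include the UHF algebras, the irrational rotation algebras and the Cuntz algebras. We assume neither simplicity nor nuclearity.

\begin{thm} \label{thm:z}
Let $\B$ be a separable unital $\Z$-stable C*-algebra and let $\epsilon > 0$. There are an abelian C*-subalgebra $\A \subset \B$ and unitaries $U,V \in \B$ with $\|U-1\|, \|V-1\| < \epsilon$ such that
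\[
\B = \overline{\A + U\A U^* + V\A V^*}.
\]
In particular, every state on $\B$ is determined by three probability measures on the spectrum of $\A$.
\end{thm}

The next result describes the limits of this phenomenon.

\begin{thm} \label{thm:limits}
\mbox{}
\begin{enumerate}
\item The sum of two abelian subalgebras is never $2$-norm dense in a II$_1$ factor, nor norm dense in a non-zero unital $\Z$-stable C*-algebra.
\item No finite sum of abelian subalgebras is $2$-norm dense in the free group factor $L(\bF_\infty)$.
\item There is a separable II$_1$ factor without property $\Gamma$ in which the sum of nine MASAs is $2$-norm dense.
\end{enumerate}
\end{thm}

The closest published results that we know of concern generation. Ge and Popa \cite{GP1998} proved that separable factors with property $\Gamma$ are singly generated, and studied factors that are spanned by the products of elements from two hyperfinite subalgebras. Thiel and Winter \cite{TW2014} proved that separable unital $\Z$-stable C*-algebras are singly generated. Those results use multiplication, whereas Theorems \ref{thm:gamma} and \ref{thm:z} allow only addition. In the terminology of quantum state determination \cite{I1981,BL1989}, our three subalgebras are informationally complete.

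Some of our tools are borrowed. The unitaries $U$ and $V$ are limits of rapidly shrinking conjugations, a device familiar from the work of Anosov and Katok \cite{AK1970}. Dimension drop algebras serve as a substitute for matrix algebras, as they do in \cite{TW2014}. The idea of ruling out a decomposition of a free group factor by counting matrix approximations is Voiculescu's \cite{V1996} (see also \cite{GP1998}).

Four sections follow. Section \ref{sec:preliminaries} collects the facts we need about property $\Gamma$ and the Jiang-Su algebra. Section \ref{sec:main} contains the constructions, and Section \ref{sec:lower} the lower bounds. Section \ref{sec:thompson} returns to Theorem \ref{thm:ks} and records what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Diagonals and spanning families}

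All subalgebras are self-adjoint. The trace on a II$_1$ factor is denoted by $\tau$, and $\|T\|_2 = \tau(T^*T)^{1/2}$. We write $[S,T] = ST-TS$, and $P^\perp = 1-P$ for a projection $P$.

\begin{defn}
Von Neumann subalgebras $\A_1,\ldots,\A_m$ of a II$_1$ factor $\M$ \emph{span} $\M$ if $\A_1 + \cdots + \A_m$ is dense in $L^2(\M)$.
\end{defn}

The expectation $E_{\A_i}$ extends to the orthogonal projection onto $L^2(\A_i)$. Hence the subalgebras span $\M$ exactly when the map
\[
T \mapsto (E_{\A_1}(T),\ldots,E_{\A_m}(T))
\]
is injective on $L^2(\M)$. Note also that $E_{U\A U^*}(T) = UE_\A(U^*TU)U^*$ for every unitary $U$.

\begin{rem} \label{rem:half}
The projections of trace $1/2$ have dense linear span in $L^2(\M)$. Indeed, $\bC^{2^n}$ is spanned by the indicator functions of the sets of size $2^{n-1}$, so this span contains every projection whose trace is a dyadic rational.
\end{rem}

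\subsection{Double commutators}

Suppose that $P$ is self-adjoint and that $[P,W] = W$. This holds, for example, if $P$ is a projection and $W = PWP^\perp$. Put $H = W+W^*$. Then $[H,P] = W^*-W$, and therefore
\begin{equation} \label{eq:double}
[H,[H,P]] = 2[W,W^*].
\end{equation}

\subsection{Property $\Gamma$}

Fix a free ultrafilter $\omega$. A separable II$_1$ factor $\M$ has property $\Gamma$ if $\M' \cap \M^\omega \neq \bC$. By a theorem of Dixmier \cite{D1969}, the algebra $\M' \cap \M^\omega$ then contains a projection of trace $1/2$.

\begin{lem} \label{lem:gamma}
Let $\M$ be a separable II$_1$ factor with property $\Gamma$. Let $\cC \subset \M$ be a finite dimensional unital subalgebra, let $\F \subset \M$ be finite, let $R \in \M$ be a projection of trace $1/2$, and let $\delta > 0$. There are a projection $P \in \cC' \cap \M$ and a contraction $W \in P\M P^\perp$ such that $\|[X,P]\|_2 \leq \delta$ for all $X \in \F$ and
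\[
\| [W,W^*] - (R+P-1) \|_2 \leq \delta.
\]
\end{lem}

\begin{proof}
Let $\mathbf{P} \in \M' \cap \M^\omega$ be a projection of trace $1/2$. The functional $X \mapsto \tau(X\mathbf{P})$ on $\M$ is tracial, so it equals $\tau/2$. Hence $R\mathbf{P}$ and $R^\perp\mathbf{P}^\perp$ are projections of trace $1/4$. Since $\M^\omega$ is a factor, there is $\mathbf{W} \in \M^\omega$ with $\mathbf{W}\mathbf{W}^* = R\mathbf{P}$ and $\mathbf{W}^*\mathbf{W} = R^\perp\mathbf{P}^\perp$. Then $\mathbf{W} = \mathbf{P}\mathbf{W}\mathbf{P}^\perp$ and
\[
[\mathbf{W},\mathbf{W}^*] = R + \mathbf{P} - 1.
\]

As $\cC$ is finite dimensional, $\cC' \cap \M^\omega = (\cC' \cap \M)^\omega$. We can therefore represent $\mathbf{P}$ by projections $P_n \in \cC' \cap \M$, and $\mathbf{W}$ by contractions $W_n \in P_n \M P_n^\perp$. The pair $(P_n,W_n)$ has the required properties for all $n$ in some member of $\omega$.
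\end{proof}

\subsection{The Jiang-Su algebra}

We use the following facts from \cite{JS1999}. The algebra $\Z$ is unital, simple, nuclear and infinite dimensional. It has a unique tracial state $\tau_\Z$, and it is isomorphic to its own infinite tensor power. It contains a unital copy of the dimension drop algebra $\Z_{2,3}$, which consists of the continuous functions $F : [0,1] \to M_2(\bC) \otimes M_3(\bC)$ with $F(0) \in M_2(\bC) \otimes 1$ and $F(1) \in 1 \otimes M_3(\bC)$.

\begin{lem} \label{lem:z}
There are contractions $Q_1,Q_2,S_1,S_2 \in \Z$, with $Q_1$ and $Q_2$ self-adjoint, and a unital abelian C*-subalgebra $\D \subset \Z$ such that
\begin{enumerate}
\item $[Q_1,S_1] = S_1$, $[Q_2,S_2] = S_2$ and $[Q_2,S_1] = 0$,
\item $Q_j$, $S_jS_j^*$ and $S_j^*S_j$ belong to $\D$ for $j=1,2$, and
\item $G = \sum_{j=1}^2 (S_jS_j^* + S_j^*S_j)$ satisfies $1 \leq G \leq 2$.
\end{enumerate}
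\end{lem}

\begin{proof}
Choose continuous functions $g_1,g_2 : [0,1] \to [0,1]$ with $g_1+g_2 = 1$ such that $g_1$ vanishes near $1$ and $g_2$ vanishes near $0$. Choose continuous functions $f_1,f_2 : [0,1] \to [0,1]$ with $f_jg_j = g_j$ and $f_1(1) = f_2(0) = 0$. Define elements of $\Z_{2,3}$ by
\begin{align*}
Q_1 &= f_1 \, e_{11} \otimes 1, & S_1 &= \sqrt{g_1} \, e_{12} \otimes 1, \\
Q_2 &= f_2 \, 1 \otimes (e_{11}-e_{33}), & S_2 &= \sqrt{g_2} \, 1 \otimes (e_{12}+e_{23}).
\end{align*}
Let $\D$ consist of the functions in $\Z_{2,3}$ whose values are diagonal matrices. Then (1) and (2) follow by matrix multiplication, and
\[
G = g_1 + g_2 \, 1 \otimes (e_{11} + 2e_{22} + e_{33}). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results} \label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Outline of the proof}

Suppose that a self-adjoint element $P$ belongs to each of three subalgebras. Leave the first subalgebra in place, and conjugate the other two by $e^{itH}$ and $e^{-itH}$. The span of the resulting subalgebras contains the second difference
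\[
t^{-2}\big(2P - e^{itH}Pe^{-itH} - e^{-itH}Pe^{itH}\big),
\]
which is close to $[H,[H,P]]$ for small $t$. So an arbitrarily small perturbation brings a new element close to the span.

We will repeat this operation infinitely often, with a fresh element $P$ each time. For the process to continue, each new $P$ must commute, at least approximately, with the rotations already made. The argument has the following stages.
\begin{enumerate}
\item We show that the later rotations do not disturb the earlier second differences.
\item In a factor with property $\Gamma$, we take the elements $P$ from a central sequence of projections.
\item In a $\Z$-stable algebra there may be no non-trivial projections. Here the second differences show that a functional annihilating the span is tracial, and we eliminate tracial functionals separately.
\item We construct a factor in which freeness takes over the role of commutation.
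\end{enumerate}

\subsection{Second differences} \label{sec:differences}

Given $\epsilon > 0$, fix $t_1 \in (0,1/2]$ with $2t_1 < \epsilon$, and put $t_{k+1} = t_k^3$. Then $\sum_{l \geq k} t_l \leq 2t_k$ for every $k$.

Let $(P_k)_{k \geq 1}$ and $(H_k)_{k \geq 1}$ be self-adjoint contractions in a unital C*-algebra. Define $U_0^\pm = 1$ and
\[
U_k^\pm = e^{\pm it_kH_k}U_{k-1}^\pm, \qquad P_k^\pm = (U_{k-1}^\pm)^* P_k U_{k-1}^\pm.
\]
The limits $U = \lim_k U_k^+$ and $V = \lim_k U_k^-$ exist in norm, and they are unitaries within distance $2t_1 < \epsilon$ of $1$. This notation remains in force for the rest of the section.

\begin{lem} \label{lem:difference}
For every $k \geq 1$,
\[
\big\| t_k^{-2}\big(2P_k - UP_k^+U^* - VP_k^-V^*\big) - [H_k,[H_k,P_k]] \big\| \leq 9t_k.
\]
\end{lem}

\begin{proof}
Write $t = t_k$ and $F(s) = e^{isH_k}P_ke^{-isH_k}$. We have
\[
U_k^\pm P_k^\pm (U_k^\pm)^* = F(\pm t).
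\]
Since $\|U-U_k^+\|$ and $\|V-U_k^-\|$ are at most $2t_{k+1} = 2t^3$, it follows that
\[
\|UP_k^+U^* - F(t)\| \leq 4t^3 \quad \text{and} \quad \|VP_k^-V^* - F(-t)\| \leq 4t^3.
\]
Also $F''(0) = -[H_k,[H_k,P_k]]$ and $\|F^{(4)}(s)\| \leq 16$ for all real $s$. By Taylor's theorem,
\[
\| F(t) + F(-t) - 2P_k + t^2[H_k,[H_k,P_k]] \| \leq \tfrac{4}{3}t^4 \leq t^3.
\]
Adding the three estimates and dividing by $t^2$ gives the result.
\end{proof}

\begin{rem} \label{rem:commute}
If $P_k$ commutes with $H_1,\ldots,H_{k-1}$, then $P_k^\pm = P_k$. In a II$_1$ factor, the inequality $\|[e^{isH},P]\|_2 \leq |s|\,\|[H,P]\|_2$ gives
\[
\|P_k^\pm - P_k\|_2 \leq \sum_{l<k} t_l \|[H_l,P_k]\|_2.
\]
\end{rem}

\subsection{The case of property $\Gamma$}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
By separability, there is a sequence $(R_k)$ of projections of trace $1/2$ that has every such projection as a cluster point in the $2$-norm.

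We choose commuting projections $P_k$ and contractions $W_k \in P_k \M P_k^\perp$ inductively, putting $H_k = W_k+W_k^*$. Each $H_k$ is a contraction because it is off-diagonal with respect to $P_k$. At step $k$, apply Lemma \ref{lem:gamma} with $\cC$ the unital algebra generated by $P_1,\ldots,P_{k-1}$, and with $\F = \{H_1,\ldots,H_{k-1}\}$, $R = R_k$ and $\delta = t_k^3$.

By Remark \ref{rem:commute}, $\|P_k^\pm - P_k\|_2 \leq t_k^3$. Lemma \ref{lem:difference} and \eqref{eq:double} therefore give
\[
\big\| t_k^{-2}(2P_k - UP_kU^* - VP_kV^*) - 2(R_k+P_k-1) \big\|_2 \leq 11t_k + 2t_k^3.
\]

Let $\A$ be a MASA containing every $P_k$. The last estimate shows that the $2$-norm distance from $R_k$ to $\A + U\A U^* + V\A V^*$ tends to zero. The closure of this subspace thus contains every projection of trace $1/2$, and by Remark \ref{rem:half} it is all of $L^2(\M)$.
\end{proof}

\begin{rem}
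The MASA $\A$ can be prescribed in advance, provided that $\M' \cap \A^\omega$ contains a projection of trace $1/2$. In that case the projections in Lemma \ref{lem:gamma} can be chosen in $\A$. This applies to the usual diagonal MASA in the hyperfinite factor $\bigotimes_{k \geq 1} M_2(\bC)$.
\end{rem}

\subsection{The case of $\Z$-stability}

Let $\B$ be a separable unital $\Z$-stable C*-algebra. We can write
\[
\B = \cC \otimes \Z_0 \otimes \Z_1 \otimes \Z_2 \otimes \cdots,
\]
where $\cC \cong \B$ and each $\Z_k$ is a copy of $\Z$. Let $\B_k = \cC \otimes \Z_0 \otimes \cdots \otimes \Z_k$. We write $Q_{k,j}$, $S_{k,j}$, $G_k$ and $\D_k$ for the copies in $\Z_k$ of the objects from Lemma \ref{lem:z}.

Let $\Y_k$ be the set of self-adjoint contractions $Y \in \B_k$ that are unitarily equivalent to $-Y$ in $\B_k$. These sets increase with $k$ and contain $0$. Let $\Y$ be their union.

\begin{lem} \label{lem:tracial}
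If a bounded linear functional $\phi$ on $\B$ vanishes on $\Y$, then $\phi$ is tracial.
\end{lem}

\begin{proof}
The set
\[
\B_\phi = \{ C \in \B \mid \phi(BC) = \phi(CB) \ \forall B \in \B \}
\]
is a closed linear subspace that contains $1$ and is closed under multiplication. We must show that $\B_\phi = \B$.

If $Y \in \Y$ and $B \in \bigcup_k \B_k$ is self-adjoint, then $e^{isB}Ye^{-isB} \in \Y$ for all real $s$. Applying $\phi$ and differentiating at $s=0$ gives $\phi([B,Y]) = 0$. Hence $\Y \subset \B_\phi$.

Now let $k \geq 1$ and let $B \in \B_{k-1}$ be self-adjoint. By Lemma \ref{lem:z}(1), conjugation by $e^{i\pi Q_{k,j}}$ sends $BS_{k,j}$ to its negative. The real and imaginary parts of $BS_{k,j}$ are therefore multiples of elements of $\Y$, so $BS_{k,j}$ and $BS_{k,j}^*$ belong to $\B_\phi$. This holds in particular for $B=1$. Taking products shows that $BG_k$ and $G_k$ belong to $\B_\phi$. Since $G_k^{-1}$ is a norm limit of polynomials in $G_k$, we conclude that $B \in \B_\phi$.
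\end{proof}

\begin{lem} \label{lem:traces}
There is a unital abelian C*-subalgebra $\A_0 \subset \B_0$ such that every bounded tracial functional on $\B$ that vanishes on $\A_0$ is zero.
\end{lem}

\begin{proof}
Let $(C_n)$ be a dense sequence in the self-adjoint part of $\cC$. Since $\Z_0$ is infinite dimensional, it contains a sequence $(D_n)$ of non-zero positive elements with $D_mD_n = 0$ for $m \neq n$. The self-adjoint elements $C_n \otimes D_n$ commute with each other. Let $\A_0$ be the unital C*-algebra they generate.

Let $\phi$ be a bounded tracial functional on $\B$, and let $C \in \cC$. Then $Z \mapsto \phi(C \otimes Z)$ is a bounded tracial functional on $\bigotimes_{k \geq 0} \Z_k \cong \Z$. By the Jordan decomposition it is a linear combination of tracial states, so
\[
\phi(C \otimes Z) = \phi(C \otimes 1)\tau_\Z(Z).
\]
Since $\Z$ is simple, $\tau_\Z(D_n) > 0$. If $\phi$ vanishes on $\A_0$, it follows that $\phi(C_n \otimes 1) = 0$ for every $n$, and hence that $\phi = 0$.
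\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:z}]
By separability, we can choose $Y_k \in \Y_{k-1}$ for $k \geq 1$ so that every element of $\Y$ is a norm cluster point of $(Y_k)$. Let $V_k \in \B_{k-1}$ be a unitary with $V_k^*Y_kV_k = -Y_k$, and put $X_k = (1+Y_k)^{1/2}V_k$. Then
\[
X_kX_k^* = 1+Y_k \quad \text{and} \quad X_k^*X_k = 1-Y_k.
\]

For $j=1,2$, let $W_{k,j} = \frac{1}{3}X_kS_{k,j}$. Since $X_k$ commutes with $\Z_k$, we have $[Q_{k,j},W_{k,j}] = W_{k,j}$ and
\begin{equation} \label{eq:z-commutator}
9\sum_{j=1}^2 [W_{k,j},W_{k,j}^*] = Y_kG_k + \sum_{j=1}^2 [S_{k,j},S_{k,j}^*].
\end{equation}
The last sum belongs to $\D_k$ by Lemma \ref{lem:z}(2).

Apply the construction of Section \ref{sec:differences} to the self-adjoint elements
\[
P_{2k-2+j} = Q_{k,j}, \qquad H_{2k-2+j} = W_{k,j} + W_{k,j}^*.
\]
They are contractions, since $\|W_{k,j}\| \leq \sqrt{2}/3$. Each $P_n$ commutes with $H_1,\ldots,H_{n-1}$. For the pair $P_{2k}$, $H_{2k-1}$ this is the relation $[Q_2,S_1]=0$, and in every other case the two elements lie in different tensor factors. Thus $P_n^\pm = P_n$ for all $n$.

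Let $\A$ be the C*-algebra generated by $\D_1,\D_2,\ldots$ and the algebra $\A_0$ from Lemma \ref{lem:traces}. It is abelian and contains every $P_n$. Let $\phi$ be a bounded linear functional vanishing on $\A + U\A U^* + V\A V^*$. By the Hahn-Banach theorem, it suffices to show that $\phi = 0$.

Lemma \ref{lem:difference} and \eqref{eq:double} imply that $\phi([W_{k,j},W_{k,j}^*]) \to 0$ as $k \to \infty$. Hence $\phi(Y_kG_k) \to 0$ by \eqref{eq:z-commutator}. Let
\[
\gamma = \sup \{ |\phi(Y)| \mid Y \in \Y \} \leq \|\phi\|.
\]
By Lemma \ref{lem:z}(3), $Y_k(3-2G_k)$ is a self-adjoint contraction. Conjugation by $V_k$ changes its sign, so it belongs to $\Y$. Therefore
\[
3|\phi(Y_k)| \leq \gamma + 2|\phi(Y_kG_k)|.
\]
Every element of $\Y$ is a cluster point of $(Y_k)$, so $3\gamma \leq \gamma$ and $\gamma = 0$. Now $\phi$ is tracial by Lemma \ref{lem:tracial}, and $\phi = 0$ by Lemma \ref{lem:traces}.
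\end{proof}

\begin{rem} \label{rem:mcduff}
A separable McDuff factor has a weak* dense separable unital C*-subalgebra of the form $\cC \otimes M_{2^\infty}$, which is $\Z$-stable. For such a factor, Theorem \ref{thm:z} yields three MASAs whose sum is weak* dense. Their diagonals then determine every element of $L^1(\M)$.
\end{rem}

\subsection{A factor without property $\Gamma$}

We need two known facts. The first is that free products of tracial von Neumann algebras preserve the Haagerup property \cite{B1993}. For the second, let $\Q \subset \M_1$ be a II$_1$ factor with property (T), and let $\M_1 *_\N \M_2$ be a tracial amalgamated free product in which $\N$ has the Haagerup property. Then
\begin{equation} \label{eq:ipp}
\Q' \cap (\M_1 *_\N \M_2) = \Q' \cap \M_1.
\end{equation}
Indeed, no corner of $\Q$ embeds in a corner of $\N$ by \cite{CJ1985}, and under this hypothesis \eqref{eq:ipp} is a special case of \cite[Theorem 1.1]{IPP2008}.

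\begin{prop} \label{prop:full}
There is a separable II$_1$ factor without property $\Gamma$ that is spanned by three subfactors with property $\Gamma$.
\end{prop}

\begin{proof}
Let $\Q$ be a separable II$_1$ factor with property (T). We construct an increasing sequence of separable II$_1$ factors $\M_k$, increasing sequences of subalgebras $\N_k^\sigma \subset \M_k$ for $\sigma \in \{0,+,-\}$, and self-adjoint contractions $P_k,H_k \in \M_k$. Begin with $\M_0 = \Q$ and $\N_0^\sigma = \bC$, and put $U_k^0 = 1$ for all $k$.

At step $k$, form the free product $\M_{k-1} * \R$ with a new copy $\R$ of the hyperfinite II$_1$ factor. Choose projections $P_k \in \R$ and $R_k \in \M_{k-1}$ of trace $1/2$. Let $X_k \in \M_{k-1}$ satisfy $X_kX_k^* = R_k$ and $X_k^*X_k = R_k^\perp$, and put
\[
W_k = P_kX_kP_k^\perp, \qquad H_k = W_k+W_k^*.
\]

Let $\widetilde{\N}_k^\sigma$ be generated by $\N_{k-1}^\sigma$ and $(U_{k-1}^\sigma)^* \R\, U_{k-1}^\sigma$. The second algebra is free from $\M_{k-1}$, because $U_{k-1}^\sigma \in \M_{k-1}$. Hence $\widetilde{\N}_k^\sigma \cong \N_{k-1}^\sigma * \R$. Put $\N_k^\sigma = \widetilde{\N}_k^\sigma \otimes M_2(\bC)$. By induction, $\widetilde{\N}_k^\sigma$ and $\N_k^\sigma$ are II$_1$ factors with the Haagerup property.

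To obtain $\M_k$, start from $\M_{k-1} * \R$ and take the amalgamated free product with $\N_k^\sigma$ over $\widetilde{\N}_k^\sigma$ for each of the three values of $\sigma$ in turn. Four applications of \eqref{eq:ipp} give $\Q' \cap \M_k = \bC$, so $\M_k$ is a factor. This completes step $k$.

Let $\M$ be the tracial inductive limit of the $\M_k$. By Remark \ref{rem:half} and a diagonal enumeration, we can choose the $R_k$ so that the projections occurring infinitely often in the sequence $(R_k)$ have dense linear span in $L^2(\M)$.

Applying the expectations onto the $\M_k$ shows that $\Q' \cap \M = \bC$, so $\M$ is a factor. Property (T) then gives $\Q' \cap \M^\omega = \bC$, so $\M$ does not have property $\Gamma$. On the other hand, $\N^\sigma = (\bigcup_k \N_k^\sigma)''$ is a II$_1$ factor with property $\Gamma$, since the copy of $M_2(\bC)$ added at step $k$ commutes with $\N_{k-1}^\sigma$.

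It remains to show that $\N^0$, $U\N^+U^*$ and $V\N^-V^*$ span $\M$. We have $P_k \in \N^0$ and $P_k^\pm \in \N^\pm$. By Lemma \ref{lem:difference} and \eqref{eq:double}, the distance from $[W_k,W_k^*]$ to the sum of the three subfactors tends to zero.

Put $S = 2P_k-1$, so that
\[
8W_kW_k^* = (1+S)X_k(1-S)X_k^*(1+S).
\]
There is an automorphism of $\M_{k-1} * \R$ that fixes $\M_{k-1}$ and sends $S$ to $-S$. Hence the terms of odd degree in $S$ have zero expectation onto $\M_{k-1}$. Freeness gives $E_{\M_{k-1}}(SYS) = \tau(Y)$ for $Y \in \M_{k-1}$, and $\tau(X_k) = 0$. Therefore $8E_{\M_{k-1}}(W_kW_k^*) = R_k + 1/2$. In the same way, $8E_{\M_{k-1}}(W_k^*W_k) = R_k^\perp + 1/2$.

Thus the $k$-th term of the bounded sequence
\[
8[W_k,W_k^*] - (2R_k-1)
\]
is orthogonal to $\M_{k-1}$, so the sequence tends weakly to zero in $L^2(\M)$. The closed span of the three subfactors is weakly closed. It therefore contains every projection that occurs infinitely often in $(R_k)$, and so it equals $L^2(\M)$.
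\end{proof}

Now apply Theorem \ref{thm:gamma} to each of the three subfactors, and enlarge the resulting nine abelian subalgebras to MASAs of $\M$. This proves Theorem \ref{thm:limits}(3).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds} \label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The case of two subalgebras}

A unital $\Z$-stable C*-algebra has no characters, so the next two propositions prove Theorem \ref{thm:limits}(1).

\begin{prop} \label{prop:two-masas}
For any two MASAs $\A_1$ and $\A_2$ in a II$_1$ factor $\M$, there is a self-adjoint unitary $X \in \M$ with $E_{\A_1}(X) = E_{\A_2}(X) = 0$.
\end{prop}

\begin{proof}
Choose self-adjoint unitaries $S_j \in \A_j$ of trace zero. It suffices to find $X$ anticommuting with both, since then
\[
E_{\A_j}(X) = E_{\A_j}(S_jXS_j) = -E_{\A_j}(X).
\]

The self-adjoint element $i[S_1,S_2]$ anticommutes with $S_1$ and $S_2$, and hence so does its sign $X_0$. The projection $Z = 1-X_0^2$ onto its kernel commutes with $S_1$ and $S_2$, and $S_1Z$ commutes with $S_2Z$. Conjugating by $X_0$ shows that $\tau(S_jZ^\perp) = 0$, so $\tau(S_jZ) = 0$ for $j=1,2$.

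Let $Z_{\pm\pm} \leq Z$ be the four joint eigenprojections of $S_1Z$ and $S_2Z$. The two trace identities give $\tau(Z_{++}) = \tau(Z_{--})$ and $\tau(Z_{+-}) = \tau(Z_{-+})$. So there is a self-adjoint $X_1 \in Z\M Z$ with $X_1^2 = Z$ that exchanges $Z_{++}$ with $Z_{--}$ and $Z_{+-}$ with $Z_{-+}$. Take $X = X_0+X_1$.
\end{proof}

\begin{prop} \label{prop:two-cstar}
If the sum of two abelian subalgebras $\A_1$ and $\A_2$ is norm dense in a non-zero unital C*-algebra $\B$, then $\B$ has a character.
\end{prop}

\begin{proof}
We may assume that $\A_1$ is closed and unital. Let $\rho$ be a pure state on $\B$ extending a character of $\A_1$. Then $\A_1$ lies in the multiplicative domain of $\rho$, so $\rho([A,B]) = 0$ for $A \in \A_1$ and $B \in \B$.

For $A \in \A_2$, the functional $B \mapsto \rho([A,B])$ therefore vanishes on both $\A_1$ and $\A_2$, and hence on $\B$. Using density once more, we see that $\rho$ is tracial. A pure tracial state is a character.
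\end{proof}

\subsection{The case of the free group factor}

The coefficients in an approximate decomposition can be enormous, as they are in Lemma \ref{lem:difference}. We therefore need a counting argument that does not depend on their size. It is provided by the following result \cite[Theorem 3]{W1968}.

\begin{thm}[Warren] \label{thm:warren}
Let $p_1,\ldots,p_N$ be real polynomials of degree at most $d$ in $\ell \leq N$ variables. At most $(4edN/\ell)^\ell$ vectors in $\{-1,1\}^N$ have the form $(\operatorname{sgn} p_1(x),\ldots,\operatorname{sgn} p_N(x))$ with $x \in \bR^\ell$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:limits}(2)]
The factor $\M = L(\bF_\infty)$ is generated by a free family $S_1,S_2,\ldots$ of standard semicircular elements. Suppose that abelian von Neumann subalgebras $\A_1,\ldots,\A_m$ span $\M$. Fix $n \geq 3m$ so large that
\begin{equation} \label{eq:n-large}
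3m\log(4en/m) \leq n/16.
\end{equation}
There are finite partitions of unity $(P_{ir})_r$ by projections in $\A_i$, and real numbers $\lambda_{ijr}$, such that
\begin{equation} \label{eq:approx}
\Big\| S_j - \sum_{i,r} \lambda_{ijr}P_{ir} \Big\|_2 < \frac{1}{8}, \quad j = 1,\ldots,n.
\end{equation}

Let $X_1^{(k)},X_2^{(k)},\ldots$ be independent $k \times k$ GUE matrices, with density proportional to $\exp(-k^2\|X\|_2^2/2)$ for the normalized $2$-norm. Almost surely, each sequence $(X_j^{(k)})_k$ is bounded in norm, and the joint moments converge to those of $(S_j)$ \cite[Chapter 5]{AGZ2010}. Every such sample defines a trace-preserving embedding of $\M$ into the tracial ultraproduct of the algebras $M_k(\bC)$.

Finite partitions of unity in the ultraproduct lift to partitions of unity in the $M_k(\bC)$. It follows from \eqref{eq:approx} that almost surely, for infinitely many $k$, there are unitaries $U_i \in M_k(\bC)$ and real diagonal matrices $D_{ij}$ with
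\begin{equation} \label{eq:matrix-approx}
\Big\| X_j^{(k)} - \sum_{i=1}^m U_iD_{ij}U_i^* \Big\|_2 < \frac{1}{8}, \quad j = 1,\ldots,n.
\end{equation}
We will show that almost surely \eqref{eq:matrix-approx} has no solution for large $k$, even if the $U_i$ are allowed to be arbitrary complex matrices.

Let $k \geq n$ and $N = nk^2$. Identify the self-adjoint $k \times k$ matrices linearly with $\bR^{k^2}$ so that the Euclidean norm is $k\|\cdot\|_2$. Then $(X_j^{(k)})_{j \leq n}$ becomes a standard Gaussian vector $g \in \bR^N$. The tuple $(\sum_i U_iD_{ij}U_i^*)_{j \leq n}$ becomes a vector $z \in \bR^N$ whose coordinates are cubic polynomials in $2mk^2+mnk \leq 3mk^2$ real variables.

Let $\Sigma_k \subset \{-1,1\}^N$ be the set of sign vectors of these polynomials. By Theorem \ref{thm:warren} with $\ell = 3mk^2$, and by \eqref{eq:n-large},
\[
|\Sigma_k| \leq (4en/m)^{3mk^2} \leq e^{N/16}.
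\]
For a fixed $\sigma \in \{-1,1\}^N$, the probability that $\langle g,\sigma \rangle \geq N/2$ is at most $e^{-N/8}$. Since $\sqrt{2/\pi} > 3/4$, Chebyshev's inequality shows that the probability that $\|g\|_{\ell^1} < 3N/4$ is $O(k^{-2})$. By the Borel-Cantelli lemma, almost surely all large $k$ satisfy
\begin{equation} \label{eq:typical}
\|g\|_{\ell^1} \geq 3N/4 \quad \text{and} \quad \max_{\sigma \in \Sigma_k} \langle g,\sigma \rangle < N/2.
\end{equation}

Suppose that \eqref{eq:matrix-approx} holds for such a $k$. The Cauchy-Schwarz inequality gives $\|g-z\|_{\ell^1} < N/8$. No coordinate of $z$ is the zero polynomial, since any one entry of the tuple can be made equal to any self-adjoint matrix. After a small change of the variables, we may therefore assume that $z$ has no zero coordinate. Its sign vector $\sigma$ then belongs to $\Sigma_k$, and
\[
\langle g,\sigma \rangle \geq \|z\|_{\ell^1} - N/8 \geq \|g\|_{\ell^1} - N/4 \geq N/2.
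\]
This contradicts \eqref{eq:typical}.
\end{proof}

\begin{rem}
It follows that no finite sum of abelian subalgebras is norm dense in $C^*_r(\bF_\infty)$. So Theorem \ref{thm:z} fails without $\Z$-stability, even for infinite dimensional simple C*-algebras with a unique trace.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Several diagonals and Thompson's theorem} \label{sec:thompson}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem \ref{thm:ks} implies that the diagonals of the elements of $\N(T)$ form a convex set containing $0$. Likewise, the Schur-Horn theorem in \cite{R2012} implies that for self-adjoint $T$, the diagonals of the elements of the norm-closed unitary orbit $\mathcal{O}(T)$ form a convex set containing $\tau(T)1$. Neither statement extends to three MASAs.

\begin{cor} \label{cor:thompson}
Every separable II$_1$ factor $\M$ with property $\Gamma$ has MASAs $\A_1,\A_2,\A_3$ such that the map $E = (E_{\A_1},E_{\A_2},E_{\A_3})$ has the following properties.
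\begin{enumerate}
\item For every non-zero $T \in \M$, the set $E(\N(T))$ is not convex and does not contain $0$.
\item For every non-scalar self-adjoint $T \in \M$, the set $E(\mathcal{O}(T))$ is not convex and does not contain $E(\tau(T)1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the MASAs from Theorem \ref{thm:gamma}, so that $E$ is linear and injective. Each of the sets $\N(T)$ and $\mathcal{O}(T)$ has more than one point and lies on the sphere of radius $\|T\|_2$ in $L^2(\M)$, so it is not convex. The element $0$ in case (1), and the element $\tau(T)1$ in case (2), do not lie on this sphere.
\end{proof}

In particular, no projection has all three diagonals equal to $1/2$. For any two MASAs, by contrast, Proposition \ref{prop:two-masas} provides a projection $(1+X)/2$ with both diagonals equal to $1/2$.

\begin{rem}
We have not characterized the II$_1$ factors that are spanned by finitely many MASAs. By Theorem \ref{thm:limits}, this class is strictly larger than the class of factors with property $\Gamma$, and it omits $L(\bF_\infty)$. Our arguments do not decide whether it contains $L(\bF_2)$, or whether a factor spanned by three MASAs must have property $\Gamma$. We also do not know whether the weak* density in Remark \ref{rem:mcduff} holds for every separable factor with property $\Gamma$.
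\end{rem}

\end{document}
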